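# Sharp critical velocity of a vibrating wire in ³He-B for arbitrary surface roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the emission of quasiparticles by a wire oscillating slowly in superfluid ³He-B. Existing estimates of the threshold assume a particular surface spectrum. We derive the threshold from the Bogoliubov–Nambu Hamiltonian with an arbitrary nonmagnetic wall, including its gapless states. A Gordon-type identity limits the momentum of every bound state, and hence the rate at which the flow can raise its energy. This gives, in closed form, the lowest velocity at which any wall with a given range of the parallel gap can emit. For emission within half a period, the threshold rises from $v_L/5$ to $0.365\,v_L$ as the surface gap rises from $0.4\Delta_0$ to $\Delta_0$. We also obtain the thresholds for a single acceleration and for any number of half periods. All of them are attained in a two-branch model.

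## I. Introduction

The Landau velocity of ³He-B is $v_L=\Delta_0/p_F\equiv c$, where $\Delta_0$ is the bulk gap. Vibrating wires begin to dissipate much earlier, at $v_L/4$ to $v_L/3$ [1,5]. Lambert [2] explained this by surface states, which he took to have zero energy at momentum $p_F$. The flow at the surface of a cylinder reaches twice the wire velocity $u$, while the bulk continuum begins at $\Delta_0-p_F|u|$. Such a state therefore reaches the continuum at $u=v_L/3$ if the wire is accelerated from rest. If it is filled at one velocity peak and carried to the opposite peak, an amplitude $v_L/5$ suffices. We call a passage between opposite peaks a *stroke*.

Calogeracos and Volovik [3] took into account that the gap component parallel to the wall remains finite. With $k=\Delta_\parallel(R)/\Delta_0$, their thresholds for one stroke and for acceleration from rest are

$$
v^*=v_L\max\left(\frac15,\frac k2\right),\qquad v_Z=v_L\,\frac{1+k}{3}. \tag{1}
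$$

They related $v_Z$ to Gershtein–Zeldovich positron creation, and $v^*$ to level crossing in an alternating electric field.

Both theories assume the surface spectrum. Equation (1) requires the bound states to start at $\Delta_\parallel(R)$. The surface is, however, known to carry gapless Majorana states, and a rough wall has a finite density of states at zero energy [9]. Lambert's spectrum is the one used for recent experiments [4–6], although Ref. [5] notes that it lacks a rigorous basis. Kuorelahti, Laine and Thuneberg [7] objected that a bound quasiparticle hits the wall about once per nanosecond, so that scattering cannot be treated as weak. The Doppler-shifted spectrum has been calculated for a specular wall [10], and a threshold for a diffuse plate has been estimated from its density of states [8]. We know of no derivation of a threshold that holds for arbitrary surface scattering.

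Here we give one. Let the parallel gap lie between $k\Delta_0$ and $\Delta_0$. We show that for $k>2/5$ the relation $k=2\nu$ of Eq. (1), where $\nu=v^*/v_L$, is replaced by

$$
k=2\nu+\frac{5\nu-1}{1+5\nu+2\nu^2},\qquad \frac15\le\nu\le\frac13 , \tag{2}
$$

with a continuation to $k=1$ given below. No wall emits within one stroke below this velocity, and some walls do emit just above it. As in Ref. [3], the gap and the flow are prescribed fields.

## II. Fermions at a rough wire

### A. Hamiltonian

In the frame of the wire the superflow is $\mathbf v_s=u(t)\mathbf w(\mathbf r)$. With $\hbar=1$,

$$
H=\beta M+K+u(t)W,\qquad K=\tfrac12\alpha_i\{c_{ij}(\mathbf r),\pi_j\},\qquad W=\tfrac12\{w_j(\mathbf r),\pi_j\}. \tag{3}
$$

Here $\beta=\tau_3$ and $\boldsymbol\alpha=\tau_1\boldsymbol\sigma$ are Dirac matrices in Nambu and spin space. In the pairing and Doppler terms we use $\boldsymbol\pi=\mathbf p\exp[(1-p^2/p_F^2)/2]$. It equals $\mathbf p$ on the Fermi surface and obeys $|\boldsymbol\pi|\le p_F$.

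The wall enters through $M$. An ordinary wall has

$$
M=v_F(|\mathbf p|-p_F)+U(\mathbf r), \tag{4}
$$

where $U$ is any bounded real potential. None of our estimates depends on its height or shape.

Let $R$ be the wire radius and $\xi=v_F/\Delta_0$. We call a wall *admissible* if the following conditions hold with some fixed constant $C_0$.

1. The operator $M$ is static and self-adjoint, commutes with the Dirac matrices, and obeys $\|[M,w_j]\|\le C_0v_F/R$.
2. The flow obeys $|\mathbf w|\le\kappa$ and $|\nabla\mathbf w|\le C_0/R$.
3. The symmetric tensor $c_{ij}$ obeys $|c_{ij}|\le C_0c$ and $|w_ic_{ij}-\gamma w_j|\le C_0c\,\xi/R$, where $0\le c_1\le\gamma(\mathbf r)\le c_2$. The gradients of $c_{ij}$ and $\gamma$ are at most $C_0c/\xi$.

For the operator (4), condition 1 follows from Calderón's inequality $\|[|\mathbf p|,g]\|\le C\|\nabla g\|_\infty$ [11]. Condition 2 holds with $\kappa=2$ for the dipole flow around a cylinder, continued into its interior.

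Condition 3 holds for the split gap of Ref. [3], $c_{ij}=c_\parallel(\delta_{ij}-n_in_j)+c_\perp n_in_j$, with $\gamma=c_\parallel=\Delta_\parallel/p_F$. The reason is that $\mathbf n\cdot\mathbf w=O(\xi/R)$ in the layer where $c_\perp\ne c_\parallel$. Thus $c_1\le c\le c_2$ are the extreme values of the parallel "speed of light", and $c_\perp$ plays no role.

The small parameters are $\omega/\Delta_0$, where $\omega$ is the frequency of the motion, and

$$
\epsilon=\xi/R+(p_F\xi)^{-1/2}.
$$

From now on $p_F=1$, so energies are measured as velocities. In error terms we also set $c=1$. We write $v=\kappa u$ for the largest local flow velocity.

### B. Momentum of the bound states

Consider first a uniform gap and no flow. Since $\alpha_x$ anticommutes with $\beta M$ for every wall, $\{\alpha_x,H\}=2c\pi_x$. Any eigenstate therefore satisfies

$$
c\langle\pi_x\rangle=E\langle\alpha_x\rangle,\qquad c\,|\langle\pi_x\rangle|\le|E|. \tag{5}
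$$

This is the integrated Gordon identity for a Dirac particle in a scalar potential [12]. It shows that roughness alone cannot produce a zero-energy state carrying momentum.

To include the flow and the gap suppression, define

$$
X=c_1-|E-v|,\qquad Y=c_2+|E+v|,\qquad
S(E,v)=\begin{cases}\dfrac{Y-X}{Y+X},&X>0,\\[2mm] 1,&X\le0 .\end{cases} \tag{6}
$$

This function is Lipschitz and lies between 0 and 1. We now prove that *every normalized state with $\|(H-E)\psi\|\le\eta$ obeys*

$$
\pm\langle W\rangle\le\kappa S(E,\pm v)+C(\eta+\epsilon). \tag{7}
$$

Here $C$ depends only on $C_0,\kappa,c_1,c_2$ and the maximum of $|u|$. It suffices to treat the upper sign, since $(\mathbf w,u)\to(-\mathbf w,-u)$ leaves $H$ unchanged.

Put $A=\mathbf w\cdot\boldsymbol\alpha$. By condition 1, $\{A,\beta M\}=\beta[M,A]$ is $O(\xi/R)$. Commuting $\boldsymbol\pi$ with $\mathbf w$, $\gamma$ or $c_{ij}$ costs $O(1/\xi)$. Condition 3 then gives, in operator norm,

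$$
\tfrac12\{A,H-E\}=\gamma W+A(uW-E)+O(\epsilon). \tag{8}
$$

Introduce

$$
Q=W-\tfrac12\lambda\{A,H-E\},
$$

with $\lambda=2/(X+Y)$ if $X>0$ and $\lambda=0$ otherwise. In the state $\psi$ we have $|\langle W\rangle-\langle Q\rangle|\le\lambda\kappa\eta$, and $\lambda\le2/c_2$. So it is enough to bound $Q$ from above.

First treat $\mathbf r$ and $\mathbf p$ as numbers. Write $|\mathbf w|=\rho\le\kappa$ and $\mathbf w\cdot\boldsymbol\pi=\rho q$, with $|q|\le1$. By Eq. (8), the matrix $Q(\mathbf r,\mathbf p)$ has the eigenvalues

$$
\rho\,[\,q-\lambda\gamma q-\lambda\alpha(\rho uq-E)\,],\qquad\alpha=\pm1. \tag{9}
$$

For $\lambda=0$ they are at most $\kappa=\kappa S$. For $\lambda>0$ the bracket is linear in $q$, so we need only the endpoints:

$$
\begin{aligned}
q=+1:&\quad [\cdots]\le 1-\lambda X+\lambda(\kappa-\rho)|u|,\\
q=-1:&\quad [\cdots]\le -1+\lambda Y+\lambda(\kappa-\rho)|u|.
\end{aligned}
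$$

Our choice of $\lambda$ makes $1-\lambda X=-1+\lambda Y=S$. Also $S\ge\lambda|v|$, because $Y-X\ge2|v|$. The eigenvalues (9) are therefore at most

$$
\rho[S+\lambda(\kappa-\rho)|u|]=\kappa S-(\kappa-\rho)(S-\lambda\rho|u|)\le\kappa S. \tag{10}
$$

To return to operators, take a smooth real function $\chi$ of width $\ell$ with $\int\chi^2d^3r=1$. By Eq. (10),

$$
\tilde Q=\int d^3r_0\;\chi(\mathbf r-\mathbf r_0)\,Q(\mathbf r_0,\mathbf p)\,\chi(\mathbf r-\mathbf r_0)\le\kappa S .
$$

The matrix $Q(\mathbf r_0,\mathbf p)$ is affine in $\boldsymbol\pi$, and its coefficients have gradients $O(1/\xi)$. Moving $\boldsymbol\pi$ through $\chi$ costs $O(1/\ell)$, and replacing $\mathbf r_0$ by $\mathbf r$ costs $O(\ell/\xi)$. With $\ell=\xi^{1/2}$ we get $\|Q-\tilde Q\|=O(\epsilon)$. This proves Eq. (7).

For a wire at rest, Eq. (7) bounds the momentum along the flow. In ordinary units, and up to $O(\epsilon)$,

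$$
|\langle p_\parallel\rangle|\le\frac{(c_2-c_1)p_F+2|E|}{c_1+c_2}. \tag{11}
$$

For a diffuse wall Ref. [3] adopts $c_1\approx0.4c$. With $c_2=c$, zero-energy states then carry at most $3p_F/7$, instead of the $p_F$ assumed in Lambert's model.

## III. Critical velocities for emission

### A. How fast the energy can grow

Since $\partial H/\partial u=W$, Eq. (7) limits the slope of every level. The surface spectrum is dense, however, and the motion is not adiabatic with respect to single levels. We therefore need a bound on the full time evolution.

Let $u$ be a twice continuously differentiable function of $s=\omega t$ on a finite interval starting at $s=0$. A prime on a function of $s$ denotes $d/ds$. Define the *envelope* $\mathcal E(s)$ by

$$
\mathcal E'=b(\mathcal E,s),\qquad b(E,s)=|v'|\,S(E,\,v\,\mathrm{sgn}\,v'),\qquad\mathcal E(0)=E_0. \tag{12}
$$

The function $b$ is Lipschitz in both arguments. We prove the following statement.

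*Fix $\delta>0$ and let $\epsilon$ be small enough. If a fermion starts in any superposition of states with energy at most $E_0$, then*

$$
\mathrm{Prob}\{H(s)>\mathcal E(s)+\delta\}\le C_\delta\,\omega/\Delta_0 . \tag{13}
$$

*The constant $C_\delta$ and the required smallness of $\epsilon$ depend only on $\delta$, the waveform, $\kappa$, $c_1$, $c_2$ and $C_0$.*

The method is that of commutator propagation estimates [13], applied here to the energy.

Fix a small $\eta\ge\epsilon$. Let $\Theta(x)$ rise smoothly from 0 at $x\le0$ to 1 at $x\ge\eta$, with $d\Theta/dx=f^2$ and $f$ smooth. Let $z(s)$ solve

$$
z'=b(z,s)+C_1\eta,\qquad z(0)=E_0,
$$

where $C_1=2C\max|u'|$ and $C$ is the constant in Eq. (7). Gronwall's inequality gives $0\le z-\mathcal E\le C_2\eta$.

Put $G=H-z$ and $N(s)=\langle\Theta(G)\rangle$, averaged in the evolving state $\psi(s)$. Then $N(0)=0$. The operator $G'=u'W-z'$ is bounded and Lipschitz in $s$, independently of $M$.

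Since $\Theta(G)$ commutes with $H$, only its explicit time dependence changes $N$. Writing $f^2(x)=\int F(a)e^{iax}da$ and using Duhamel's formula, we have

$$
N'=\int da\,F(a)\int_0^1d\theta\,\big\langle e^{i\theta aG}\,G'\,e^{i(1-\theta)aG}\big\rangle . \tag{14}
$$

We simplify this by an averaging rule. For any bounded Lipschitz operator function $B(s)$,

$$
\int\langle e^{iaG}Be^{-iaG}\rangle\,ds=\int\langle B\rangle\,ds+O\big(\omega(|a|+a^2)\sup(\|B\|+\|B'\|)\big). \tag{15}
$$

Indeed, $H$ changes by $O(\omega a)$ during a time $a$. Hence $e^{-iaG}\psi(s)$ equals $\psi(s+\omega a)$, up to a phase and an error $O(\omega a^2)$. Replacing $B(s)$ by $B(s+\omega a)$ and shifting the integration interval gives Eq. (15). For this purpose $u$ and $z$ are continued beyond the interval with the same bounds.

Apply Eq. (15) to Eq. (14), with $B=G'e^{iaG}$ and shift $\theta a$. It replaces $N'$ by $\langle G'f^2(G)\rangle$. Next write $f(x)=\int\hat f(a)e^{iax}da$, so that

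$$
f(G)G'f(G)=\int da\,\hat f(a)\,e^{iaG}\big[G'f(G)e^{iaG}\big]e^{-iaG}.
$$

The rule replaces the average of this operator by the same quantity $\langle G'f^2(G)\rangle$. Both $F$ and $\hat f$ decay faster than any power, so the errors add up to $O(\omega)$. Thus

$$
N(s)=\int_0^s\langle\tilde\psi|\,u'W-z'\,|\tilde\psi\rangle\,ds+O(\omega),\qquad\tilde\psi=f(G)\psi . \tag{16}
$$

The state $\tilde\psi$ satisfies $\|(H-z)\tilde\psi\|\le\eta\|\tilde\psi\|$. By Eq. (7) and the choice of $C_1$, the integrand in Eq. (16) is nonpositive. So $N=O(\omega)$, and choosing $(C_2+1)\eta\le\delta$ proves Eq. (13).

At zero temperature only the states with $E\le0$ are initially filled, so $E_0=0$. States that propagate far from the wire have $|E|\ge c-|u|$. As long as

$$
\mathcal E<c-|u|, \tag{17}
$$

the occupation of every such positive-energy state vanishes in the limit $\omega,\epsilon\to0$. Particle–hole symmetry gives the same result for holes. We define the critical velocity by equality in Eq. (17), which is the emission criterion of Refs. [2,3].

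### B. Solution for the envelope

Let $v$ increase; the decreasing case is its mirror image. Then $dE/dv=S(E,v)$. If $X\le0$ initially, $E-v$ stays constant and the energy follows the full Doppler shift.

If $X>0$ and $E\ge0$, there are three regions:

| Region | Range | $X$ | $Y$ | Conserved quantity $\Phi$ |
|---|---|---|---|---|
| I | $v\le-E$ | $c_1+v-E$ | $c_2-v-E$ | $XY/c_2^2$ |
| II | $-E\le v\le E$ | $c_1+v-E$ | $c_2+v+E$ | $X/Y$ |
| III | $v\ge E$ | $c_1-v+E$ | $c_2+v+E$ | $c_1^2/(XY)$ |

Conservation follows from $1-S=2X/(X+Y)$ and $1+S=2Y/(X+Y)$. In region I, for example, $dX/dv=1-S$ and $dY/dv=-1-S$, so $d(XY)/dv=0$.

Since $0\le S\le1$, the regions are passed in the order I, II, III. On the first border $Y=c_2$ and on the second $X=c_1$, so $\Phi$ is continuous. It is therefore constant along the whole curve, and $X$ remains positive.

A stroke of amplitude $V=\kappa u_0$ thus maps an energy $E$ to $T(E)$, where

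$$
\begin{aligned}
T(E)&=E+2V &&\text{if } E+V\ge c_1,\\
\Phi(T(E),V)&=\Phi(E,-V)&&\text{if } E+V<c_1 .
\end{aligned} \tag{18}
$$

The second line has a unique solution, because $\Phi(E,V)$ decreases with $E$.

Solutions of the envelope equation do not cross, and $S\ge0$. Hence $T$ increases with $E$ and $V$, and a partial stroke gains no more than a full one. The threshold $v^{(n)}$ for emission within $n$ strokes is the unique amplitude at which

$$
T^n(0)=c-u_0 . \tag{19}
$$

### C. One stroke

This is the process of Ref. [3], so $v^*=v^{(1)}$. If $c_1\le\kappa c/(2\kappa+1)$, the first line of Eq. (18) applies and $v^*=c/(2\kappa+1)$. Otherwise $v^*$ is the root, with $\kappa v^*<c_1$, of

$$
\Phi(c-v^*,\,\kappa v^*)=\frac{(c_1-\kappa v^*)(c_2+\kappa v^*)}{c_2^2}. \tag{20}
$$

Take a cylinder, $\kappa=2$, with $c_2=c$ and $c_1=kc$. For $\nu\le1/3$ the stroke ends in region II, and Eq. (20) reads

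$$
\frac{k-1+3\nu}{2+\nu}=(k-2\nu)(1+2\nu).
$$

For $\nu\ge1/3$ it ends in region III. The complete result is

$$
\boxed{\;
\begin{aligned}
&\nu=\tfrac15, && 0\le k\le\tfrac25,\\
&k=2\nu+\frac{5\nu-1}{1+5\nu+2\nu^2}, && \tfrac25\le k\le\tfrac{35}{39},\\
&(k-2\nu)(k+1-3\nu)(1+2\nu)(2+\nu)=k^2, && \tfrac{35}{39}\le k\le1 .
\end{aligned}\;} \tag{21}
$$

For every $k>2/5$ this lies strictly between Lambert's $1/5$ and the value $k/2$ of Eq. (1).

### D. Acceleration from rest and repeated strokes

An envelope starting at $E=v=0$ stays in region III, with $XY=c_1c_2$. The threshold for a single acceleration is therefore the positive root of

$$
[c+c_1-(\kappa+1)v_Z]\,[c+c_2+(\kappa-1)v_Z]=c_1c_2 . \tag{22}
$$

Equation (1) corresponds to dropping the right-hand side. For the cylinder,

$$
\frac{v_Z}{v_L}=\frac{\sqrt{49+2k+k^2}-5+k}{6}. \tag{23}
$$

The table compares the thresholds, in units of $v_L$.

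| $k$ | 0 | 0.4 | 0.6 | 0.8 | 1 |
|---|---|---|---|---|---|
| $v^*$, Eq. (1) | 0.200 | 0.200 | 0.300 | 0.400 | 0.500 |
| $v^*$, Eq. (21) | 0.200 | 0.200 | 0.249 | 0.304 | 0.365 |
| $v_Z$, Eq. (1) | 0.333 | 0.467 | 0.533 | 0.600 | 0.667 |
| $v_Z$, Eq. (23) | 0.333 | 0.411 | 0.452 | 0.493 | 0.535 |

For $c_1=0$, Eq. (19) gives $v^{(n)}=c/(2\kappa n+1)$, which is Lambert's pumping repeated $n$ times. For large $n$ and $c_1<c_2$, each stroke adds $2VS(E,0)+O(V^2)$ to the energy. Hence

$$
v^{(n)}\simeq\frac1{2\kappa n}\int_0^c\frac{dE}{S(E,0)}
=\frac1{2\kappa n}\left[c-c_1+\frac{c_1+c_2}{2}\ln\frac{c_2+c_1}{c_2-c_1}\right]. \tag{24}
$$

For a uniform gap the integral diverges. In that case each stroke gains at least $V^2/(c+V)$, so $O(c/V)$ strokes bring the energy to $V$. After that, Eq. (18) multiplies it by $(c+V)/(c-V)$ per stroke until the continuum is nearly reached. This gives $v^{(n)}\simeq c\ln n/(2\kappa n)$.

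## IV. Two-branch model and the electric analogy

We now show that the envelope can be reached, so that none of these thresholds can be raised. We use the two branches $p_x=\pm p_F$ of Ref. [3], but treat their mixing exactly.

Let orbital $|1\rangle$ have $\pi_x=1$ and $\gamma=c_1$, and let orbital $|2\rangle$ have $\pi_x=-1$ and $\gamma=c_2$. At a fixed value of the conserved spin $\sigma_x$,

$$
H=\beta M+\alpha_x\,\mathrm{diag}(c_1,-c_2)+v\,\mathrm{diag}(1,-1). \tag{25}
$$

For $M=0$ the levels with $\alpha_x=\pm1$ are $e_{1\pm}=v\pm c_1$ and $e_{2\pm}=-v\mp c_2$. The matrix $\beta$ reverses $\alpha_x$. Three choices of $M$ give all the arcs of the envelope.

(a) For $M=m(|1\rangle\langle2|+|2\rangle\langle1|)$ the levels obey

$$
(e_{1+}-E)(e_{2-}-E)=m^2\quad\text{or}\quad(E-e_{1-})(E-e_{2+})=m^2 .
$$

These are the curves $XY=m^2$ of regions I and III.

(b) Let $M$ be a large multiple $m$ of the projector on $\sin\vartheta|1\rangle-\cos\vartheta|2\rangle$. The orthogonal orbital has the level

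$$
E=e_{1+}\cos^2\vartheta+e_{2+}\sin^2\vartheta+O(1/m).
$$

This is the line $X/Y=\tan^2\vartheta$ of region II. For a uniform gap it is the Majorana cone $E=(c+v)p_x$, with $p_x=\cos2\vartheta$.

(c) For $M=m|1\rangle\langle1|$ the levels are $E=v\pm\sqrt{c_1^2+m^2}$. They cover $X\le0$, and they are the branches used in Refs. [2,3].

We also need a level that does not move. Take two orbitals with opposite momenta and equal $\gamma$. Give their symmetric combination a mass $m$ and their antisymmetric combination a much larger mass. The lower levels are then $\pm m$, to any desired accuracy.

*Joining the arcs.* The envelope consists of finitely many arcs. Assign a separate block of type (a), (b) or (c) to each, using mirror images when $v$ decreases. Lower the first arc slightly, so that it starts in the filled sea, and lower each later arc slightly more. Bridge each junction by a flat level. Couple its block only to the two adjacent blocks, through off-diagonal elements of $M$ of size $g$.

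The resulting chain stays as close to the envelope as we wish. For generic parameters all its crossings are isolated and transversal.

At a crossing with matrix element $h$, the Landau–Zener probability of remaining on the unperturbed level is [14]

$$
P=\exp\big(-2\pi|h|^2/|\dot E_1-\dot E_2|\big).
$$

Choose $g=\omega^{3/8}$. At the intended crossings the exponent is of order $g^2/\omega\to\infty$, so the fermion is transferred. The other crossings it meets involve levels that are not directly coupled. There the exponent is $O(g^4/\omega)\to0$, so the fermion passes through. It thus follows the chain through a stroke with probability tending to one.

At a turning point of $v$, the crossing onto the flat level is passed twice. For this crossing we use a coupling of order $\omega^{1/2}$. The transfer probability is then $4P(1-P)\sin^2\varphi$, where $\varphi$ is the Stückelberg phase [14]. We choose $P=1/2$ and shift the flat level by $O(\omega)$ to make $\sin^2\varphi=1$. The next arc is placed so that it meets the flat level after the second passage.

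*Placing the model on the wire.* Near the line where $|\mathbf w|=\kappa$, take two sublayers of thickness of order $\xi$, with $U=0$ and with $\gamma=c_1$ and $\gamma=c_2$. Represent the orbitals by separate wave packets of size $\xi$ with carriers $e^{\pm ip_Fx}$, where $x$ is along the local flow. On these packets $K$ and $W$ act as in Eq. (25), up to $O(\epsilon)$. Add the complex conjugate packets with conjugate couplings, so that time-reversal symmetry is respected.

Let $\Pi$ project on the packets, let $M_0$ be the operator (4), and set

$$
M=M_{\rm blocks}+(1-\Pi)M_0(1-\Pi). \tag{26}
$$

On a packet $M_0$ is $O(\Delta_0)$ and $\mathbf w$ varies by $O(\xi/R)$, so condition 1 holds. The span of the packets is invariant under $H$ up to $O(\epsilon)$. Over a time of order $1/\omega$, the evolution therefore differs from that of the finite model by $O(\epsilon\Delta_0/\omega)$.

Taking $\epsilon\ll\omega/\Delta_0\to0$ gives admissible walls that carry a fermion from the sea to within any prescribed distance of the envelope. Hence Eqs. (19)–(23) are sharp.

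In the electric analogy of Ref. [3], the momentum in units of $p_F$ acts as a charge, which is taken to be $\pm1$. The function $S$ is the largest charge that a level can have once mixing is included. In case (a) a level crosses zero at

$$
(c_1-|v|)(c_2+|v|)=m^2 .
$$

This happens at arbitrarily small velocity when $m^2$ approaches $c_1c_2$. So $c_\parallel(R)/2$ is not a general threshold for level crossing. A level that crosses early has a reduced charge, however, and rises slowly. The balance between these two effects gives Eq. (21).

## V. Discussion

The thresholds depend on the wall only through the extreme values of the parallel gap and the flow enhancement. They require no assumption about the surface spectrum, the strength of elastic scattering, or transport along the surface. Two consequences bear on experiment.

First, a measured threshold bounds the surface gap but does not determine it. If the onset at $0.25v_L$ is a one-stroke process and $c_2=c$, Eq. (21) gives $k\le23/38\approx0.61$. This replaces the value $k=0.5$ inferred in Ref. [3].

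Second, the usual derivation of $v_L/3$ from one Doppler shift of zero-energy states is valid only if the parallel gap vanishes at the wall. For $k=0.4$, a single acceleration from equilibrium at rest cannot emit below $0.41v_L$, whatever the roughness. Within the Hamiltonian (3), an onset at $v_L/3$ for such a wall must involve a preceding motion or an initial excitation. An isolated velocity ramp would test this.

The result has definite limits. The lower bounds apply to every local potential $U(\mathbf r)$, but the walls used to attain them scatter nonlocally over a distance $\xi$, and their gap is not self-consistent. A particular real surface may therefore have a higher threshold. We have not calculated the damping above threshold. Inelastic relaxation, which decides how many strokes contribute, and Fermi-liquid backflow also lie outside Eq. (3).
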